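\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{A short proof of the characterization of equivalent patterns in random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative order of the positions of a random walk is recorded by a permutation, called its
ordinal pattern. Two patterns are equivalent when a fixed rearrangement of the steps turns the
walks with one pattern into the walks with the other, in which case they are equally likely under
every step distribution. Elizalde and Martinez showed that this equivalence is generated by flips
of bordered cylindrical blocks together with the reverse-complement. We give a short,
self-contained proof of their theorem. An equivalence permutes the gaps between the heights of the
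walk, and a widest inversion of this permutation tells us which block to flip next.
\end{abstract}

\maketitle

\section{Introduction}

A simple way to summarize $n$ consecutive values of a time series is to keep only their relative
order, which is a permutation in $S_n$. Since the work of Bandt and Pompe~\cite{BP}, the
frequencies of these ordinal patterns have been widely used to compare data with random models.
For random walks, such frequencies have been studied by Bandt and Shiha~\cite{BS}, DeFord and
Moore~\cite{DM}, and Denoncourt~\cite{Den}, among others.

Given real \emph{steps} $x_1,\dots,x_{n-1}$, consider the walk with heights $z_1=0$ and
$z_{i+1}=z_i+x_i$. When the heights are distinct, we write $p(x_1,\dots,x_{n-1})=\pi$ if $z_i$ is
the $\pi(i)$th smallest height for each $i$; otherwise $p$ is undefined. For independent and
identically distributed steps, the probability of a pattern usually depends on the distribution,
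but some patterns are always equally likely. For instance, a three-step walk that goes up twice and
finishes below its starting point has pattern $4123$, $3412$ or $2341$, according to whether its
downward step comes first, second or third. Rearranging the steps does not change their joint
distribution, so these three patterns have the same probability.

Elizalde and Martinez~\cite{EM} determined all the coincidences that arise from rearranging steps.
They first translate the problem into one about permuting the levels of an edge diagram. They then
partition the diagram into irreducible intervals, act on these by signed permutations, and induct
over cohesive partitions, with a separate argument when there is no proper cohesive interval.
Several proofs are omitted in~\cite{EM}, which is an extended abstract. The subject is developed
further in Martinez's thesis~\cite{Mar}, which we have not been able to consult.

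In this paper we keep the translation into edge diagrams and replace the whole decomposition by one
extremal choice. Our Lemmas~\ref{levels}, \ref{move} and~\ref{block} are versions of
\cite[Lemmas 2.3, 2.4, 3.1 and 3.2]{EM}, and we prove them in full. The new step is
Lemma~\ref{widest}, which reads off an available flip from a widest inversion of the permutation of
the levels. In effect, we sort this permutation by reversals that break none of its common
intervals. Such sortings are well known to exist. They are called \emph{perfect} in the literature
on genome rearrangements~\cite{BBCP,BCMR}, where they are described using a variant of the
$PQ$-trees of Booth and Lueker~\cite{BL}. Flips are also close relatives of the twists in Whitney's
$2$-isomorphism theorem~\cite{Whi}. Our argument uses none of these results.

Section~\ref{Equivalence} states the theorem and expresses equivalence in terms of levels.
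Section~\ref{Flips} does the same for flips, and Section~\ref{Inversions} completes the proof. We
close with two questions in Section~\ref{Future}.

\section{Equivalence and Edge Diagrams} \label{Equivalence}

We assume that $n\ge2$, since there is nothing to prove for $n=1$. Permutations are written as
words and composed from right to left. An \emph{interval} is a set of integers of the form
$[a,b]=\{a,a+1,\dots,b\}$. Following~\cite{EM}, for $\pi,\tau\in S_n$ we write $\pi\sim\tau$ if
some $\rho\in S_{n-1}$ satisfies
\[
p(x_1,\dots,x_{n-1})=\pi \iff p(x_{\rho(1)},\dots,x_{\rho(n-1)})=\tau
\qquad\text{for all } x\in\RR^{n-1}.
\]

To describe the equivalence classes, place the entries of $\pi$ around a circle. Two entries are
\emph{neighbors} if they are adjacent on this circle; in particular, $\pi(n)$ and $\pi(1)$ are
neighbors. For $a<b$, a \emph{bordered cylindrical block} on $[a,b]$ is a word $B$ formed by
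consecutive entries of the circle, whose set of letters is $[a,b]$, and whose first and last
letters are $a$ and $b$ in some order. (We ignore blocks with one entry, whose flips are trivial.)

With $[a,b]$ fixed, let $\bar v=a+b-v$. For a word $W=w_1\cdots w_k$ with letters in $[a,b]$, let
$W^*=\bar w_k\cdots\bar w_1$, so that the plot of $W^*$ is that of $W$ turned by $180^\circ$. The
\emph{flip} of $B$ is the operation
\begin{equation} \label{flipdef}
U\,B\,V\ \longmapsto\ U\,B^*\,V
\qquad\text{or}\qquad
B_2\,U\,B_1\ \longmapsto\ B_1^*\,U\,B_2^*,
\end{equation}
where the second form applies when $B=B_1B_2$ wraps around the end of $\pi$. Here $B_1$ and $B_2$
are nonempty, while $U$ and $V$ may be empty. For example, flipping the block $34$ in $4123$ gives
$4123$ again, whereas flipping the block $23$ in $3412$ gives $3412$, and flipping the block $432$
in $1432$ gives $1432$: a monotone block that does not wrap, or that wraps with
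$|B_1|=|B_2|$, is unchanged. On the other hand, flipping the block $234$ in $4123$ gives $3412$.
The \emph{reverse-complement} is the operation $\pi\mapsto\pi^*$ with $[a,b]=[1,n]$.

\begin{thm}[{Elizalde and Martinez \cite[Theorem 2.1]{EM}}] \label{main}
Two permutations $\pi,\tau\in S_n$ satisfy $\pi\sim\tau$ if and only if some sequence of flips of
bordered cylindrical blocks and reverse-complements transforms $\pi$ into $\tau$.
\end{thm}

We begin by restating the relation $\sim$. For $1\le k\le n-1$, think of \emph{level} $k$ as the
gap between the values $k$ and $k+1$. For $1\le v\le n$, let $h_v\in\RR^{n-1}$ be the indicator
vector of the levels $1,\dots,v-1$ that lie below $v$. For $u\ne v$, define the \emph{edge} from
$u$ to $v$ to be
\[
e(u,v)=h_v-h_u.
\]
Its support is the interval of levels between $u$ and $v$, on which it equals $1$ if $u<v$ and $-1$
if $u>v$. The edges of a word $w_1\cdots w_k$ are the vectors $e(w_i,w_{i+1})$ for $1\le i<k$, and
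the \emph{edge diagram} $\EE_\pi$ is the set of edges of $\pi$. Since $e(u,v)$ determines the
ordered pair $(u,v)$, the set $\EE_\pi$ has $n-1$ elements and determines $\pi$.

A permutation $\sigma\in S_{n-1}$ of the levels acts linearly on $\RR^{n-1}$, by sending the $k$th
standard basis vector to the $\sigma(k)$th one. It therefore acts on sets of vectors as well.

\begin{lem} \label{levels}
We have $\pi\sim\tau$ if and only if $\sigma\EE_\pi=\EE_\tau$ for some $\sigma\in S_{n-1}$.
\end{lem}

\begin{proof}
Let $D_\pi=\{x\in\RR^{n-1}: p(x)=\pi\}$, and let $L_\pi$ be the square matrix whose $i$th row is
$e(\pi(i),\pi(i+1))$. A walk with pattern $\pi$ is specified by the differences $g_1,\dots,g_{n-1}$
between its successive heights in increasing order, and these can be any positive numbers. Its
$v$th smallest height exceeds its minimum by $h_v\cdot g$, so its vector of steps is $L_\pi g$.
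Thus $D_\pi=L_\pi\RR_{>0}^{n-1}$. As $D_\pi$ is nonempty and open, $L_\pi$ is invertible.

By definition, $\pi\sim\tau$ means that $PD_\pi=D_\tau$ for some permutation matrix $P$, that is,
\begin{equation} \label{cones}
PL_\pi\RR_{>0}^{n-1}=L_\tau\RR_{>0}^{n-1}.
\end{equation}
For an invertible matrix $M$, the cone $M\RR_{>0}^{n-1}$ determines the columns of $M$ up to order
and positive scaling, since they span the extreme rays of its closure. Our matrices have entries in
$\{0,\pm1\}$, so the scaling factors must be $1$. Hence \eqref{cones} holds exactly when $PL_\pi$
and $L_\tau$ have the same columns up to order. It follows that $\pi\sim\tau$ if and only if some
permutation of the columns of $L_\pi$ turns its set of rows $\EE_\pi$ into $\EE_\tau$.
\end{proof}

\section{Flips and Reversals} \label{Flips}

In this section we describe the effect of a flip on the edge diagram, and we give a criterion for a
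flip to be available. It is convenient to have one name for both operations in
Theorem~\ref{main}. A \emph{move on $[a,b]$} is a flip of a bordered cylindrical block on $[a,b]$
or, when $[a,b]=[1,n]$, the reverse-complement. Let $r_{a,b}\in S_{n-1}$ be the involution that
reverses the order of the levels $a,a+1,\dots,b-1$ and fixes the others.

\begin{lem} \label{move}
If a move on $[a,b]$ takes $\pi$ to $\pi'$, then $\EE_{\pi'}=r_{a,b}\,\EE_\pi$.
\end{lem}

\begin{proof}
Write $r=r_{a,b}$. We have $r(h_v-h_a)=h_b-h_{\bar v}$ if $v\in[a,b]$, and $rh_v=h_v$ if $v\le a$
or $v\ge b$. Taking differences gives
\begin{align}
r\,e(u,v)&=e(\bar v,\bar u) &&\text{if } u,v\in[a,b], \label{in}\\
r\,e(u,v)&=e(u,v) &&\text{if neither $u$ nor $v$ is strictly between $a$ and $b$.} \label{out}
\end{align}
By \eqref{in}, $r$ sends the edges of a word $W$ with letters in $[a,b]$ to the edges of $W^*$.
This settles the case of the reverse-complement. For a flip, it accounts for the edges of $B$ in
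the first form of \eqref{flipdef}, and for those of $B_1$ and $B_2$ in the second.

Let $s$ and $t$ be the first and last letters of $B$, so that $\{s,t\}=\{a,b\}$. The remaining
edges of $\pi$ are those of the words $Us$ and $tV$ in the first form, and those of $tUs$ in the
second. Since $\bar t=s$ and $\bar s=t$, the words $B^*$ and $B_2^*$ begin with $s$, and the words
$B^*$ and $B_1^*$ end with $t$. Hence $\pi'$ has the same remaining edges as $\pi$, and $r$ fixes
them by \eqref{out}.
\end{proof}

\begin{lem} \label{block}
Let $[a,b]\subseteq[1,n]$ with $b\ge a+2$. If every value $v$ with $a<v<b$ has both of its
neighbors in $[a,b]$, then $\pi$ admits a move on $[a,b]$.
\end{lem}

\begin{proof}
If $[a,b]=[1,n]$, use the reverse-complement. Otherwise, call a value \emph{inner} if it is
strictly between $a$ and $b$, and \emph{outer} if it is not in $[a,b]$; values of both kinds exist.
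Removing $a$ and $b$ from the circle leaves at most two arcs. No inner value is a neighbor of an
outer one, so one arc consists of the inner values and the other of the outer values. The first
arc, with $a$ and $b$ restored at its ends, is a bordered cylindrical block on $[a,b]$.
\end{proof}

\section{Widest Inversions} \label{Inversions}

It remains to decide which move to make. An \emph{inversion} of $\sigma$ is a pair $(i,j)$ with
$i<j$ and $\sigma(i)>\sigma(j)$. We call it \emph{widest} if no inversion of $\sigma$ has a larger
value of $j-i$.

\begin{lem} \label{widest}
If $\sigma\EE_\pi=\EE_\tau$ and $(a,b-1)$ is a widest inversion of $\sigma$, then $\pi$ admits a
move on $[a,b]$.
\end{lem}

\begin{proof}
The permutation $\sigma$ sends each edge of $\pi$ to an edge of $\tau$. Summing over all the edges,
we see that it also sends $e(\pi(1),\pi(n))$ to $e(\tau(1),\tau(n))$. Therefore, whenever $u$ and
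$v$ are neighbors in $\pi$ and $I$ is the set of levels between them, $\sigma(I)$ is an interval.

We check the hypothesis of Lemma~\ref{block}. Let $a<v<b$, let $u$ be a neighbor of $v$, and let
$I$ be as above. If $u<a$, then $I=[u,v-1]$ contains $a-1$ and $a$, but not $b-1$. The pair
$(a-1,b-1)$ is too wide to be an inversion, so
\[
\sigma(a-1)<\sigma(b-1)<\sigma(a).
\]
If $u>b$, then $I=[v,u-1]$ contains $b-1$ and $b$, but not $a$. The pair $(a,b)$ is too wide to be
an inversion, so
\[
\sigma(b-1)<\sigma(a)<\sigma(b).
\]
In both cases $\sigma(I)$ fails to be an interval. Hence $u\in[a,b]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If a sequence of moves takes $\pi$ to $\tau$, then a product of reversals takes $\EE_\pi$ to
$\EE_\tau$ by Lemma~\ref{move}, and so $\pi\sim\tau$ by Lemma~\ref{levels}.

Conversely, suppose that $\pi\sim\tau$, and use Lemma~\ref{levels} to find $\sigma$ with
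$\sigma\EE_\pi=\EE_\tau$. We show that $\tau$ can be reached from $\pi$ by induction on $\sigma$ in
the lexicographic order on $S_{n-1}$. If $\sigma$ is the identity, then $\EE_\pi=\EE_\tau$ and so
$\pi=\tau$. Otherwise, let $(a,b-1)$ be a widest inversion of $\sigma$. By Lemma~\ref{widest}, a
move on $[a,b]$ takes $\pi$ to some $\pi'$. By Lemma~\ref{move}, the permutation
$\sigma'=\sigma r_{a,b}$ satisfies $\sigma'\EE_{\pi'}=\sigma\EE_\pi=\EE_\tau$. It agrees with
$\sigma$ before position $a$, and $\sigma'(a)=\sigma(b-1)<\sigma(a)$. Thus $\sigma'$ precedes
$\sigma$, and by induction a sequence of moves takes $\pi'$ to $\tau$.
\end{proof}

\begin{example}
The permutations $\pi=54621873$ and $\tau=73218465$, drawn in \cite[Figure~4]{EM}, satisfy
$\sigma\EE_\pi=\EE_\tau$ for $\sigma=2365471$. The proof connects them in three moves. In each row
below, the underlined segment is the one spanned by the widest inversion.
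\[
\begin{array}{c|c|c|l}
\text{pattern} & \text{permutation of levels} & [a,b] & \text{next move}\\ \hline
54621873 & \underline{2365471}   & [1,8] & \text{reverse-complement}\\
62187354 & 1\underline{745632}   & [2,8] & \text{flip with } B_1=87354,\ B_2=62\\
65732184 & 123\underline{654}7   & [4,7] & \text{flip with } B_1=4,\ B_2=657\\
73218465 & 1234567               &       &
\end{array}
\]
\end{example}

\section{Future Work} \label{Future}

Our proof produces a sequence of moves between equivalent patterns, but it makes no attempt to keep
the sequence short. It would be interesting to know whether the algorithms for perfect sorting
in~\cite{BBCP} can be adapted to find a shortest one.

Elizalde and Martinez also conjectured that two patterns having the same probability under every
step distribution must be equivalent \cite[Conjecture 6.1]{EM}. We have not addressed this
question. By Lemma~\ref{levels}, it asks whether these probabilities determine the edge diagram up
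to a permutation of its levels.

\end{document}
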